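\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[margin=1.03in]{geometry}
\usepackage{amsmath,amssymb,amsfonts,mathtools}
\usepackage{amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!50!black,
  citecolor=blue!50!black,urlcolor=blue!50!black]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=2.2em,itemsep=0.25em,topsep=0.4em}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
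\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\bX}{\mathbf X}
\newcommand{\cT}{\mathcal T}
\newcommand{\hB}{\widehat B}

\title[Adjoining a variable to a finite-dimensional power series ring]
  {Adjoining a variable does not preserve \\
   the finite dimension of a power series ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13F25; Secondary 13C15, 13E05, 13A15}
\keywords{Krull dimension, power series ring, strong finite type}

\begin{document}
\raggedbottom

\begin{abstract}
Arnold proved in 1973 that a ring $R$ with $\dim R[[X]]<\infty$ has the
strong finite type (SFT) property.  We prove that $R[[X]]$ and $R[X]$ are
then SFT as well.  Nevertheless, $R[[X,Y]]$ can have infinite dimension.
For every $n\geq1$ we construct a one-dimensional local domain whose power
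series ring is finite dimensional in $n$ variables and infinite dimensional
in $n+1$ variables.
\end{abstract}

\maketitle

\section{Introduction}

All rings are commutative with identity, $\dim$ denotes Krull dimension, and
$0\in\N$.  An ideal $I$ is of \emph{strong finite type}, or \emph{SFT}, when
some finitely generated ideal $J\subseteq I$ and some $e\geq1$ satisfy
\[
  f^e\in J\qquad(f\in I).
\]
We call $(J,e)$ SFT data for $I$.  A ring is SFT when all its ideals are.
This property is inherited by quotient rings.

\subsection{When power series rings have finite dimension}

For polynomial rings, finiteness of dimension is settled by Seidenberg's
inequality $\dim R[X]\leq2\dim R+1$ \cite{Seidenberg}.  For power series
rings the basic result is Arnold's theorem \cite[Theorem~1]{Arnold73}:
\begin{equation}\label{eq:arnold}
  \dim R[[X]]<\infty\quad\Longrightarrow\quad R\text{ is SFT}.
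\end{equation}
When $R$ is not SFT, the ring $R[[X]]$ even has uncountable chains of primes
\cite{KLLPT,ToanKang}.

Later work showed how little control the coefficient ring gives.  Coykendall
found a one-dimensional SFT domain for which $R[[X]]$ is infinite dimensional
and not SFT \cite{Coykendall}.  Kang and Park showed that a finite value of
$\dim R[[X]]$ can exceed $2\dim R+1$ \cite{KangPark}.  Tran, Vo, and Nguyen
recently determined all finite pairs $(\dim R,\dim R[[X]])$; in particular,
every value $m\geq2$ occurs over a one-dimensional local domain \cite{TVN}.
Tran, Toan, Vo, and Nguyen proved that the SFT property can be lost already
in $R[X]$ \cite{TTVN}.

\subsection{The question of a second variable}

The SFT rings thus have no Hilbert basis theorem.  The SFT condition was,
however, only an approximation to the condition of real interest,
$\dim R[[X]]<\infty$, and one may ask whether that condition is stable.  The
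classical computations suggest that it is.  The dimension of
$R[[X_1,\ldots,X_n]]$ equals $\dim R+n$ for Noetherian rings, $n$ for
zero-dimensional SFT rings \cite{CCD}, and $n\dim R+1$ for SFT Pr\"ufer
domains of positive finite dimension \cite{Arnold82}.  So suppose that
$R[[X]]$ has finite dimension.  Must $R[[X,Y]]$ have finite dimension?  Must
$R[[X]]$ at least be SFT, as \eqref{eq:arnold} would then require?

To our knowledge neither question had been decided.  We answer both;
Table~\ref{tab:status} lists the answers next to the earlier results.  The
answer to the first is negative, in any number of variables.

\begin{table}[!t]
\centering
\caption{Finite dimension and the SFT property under extension.}
\label{tab:status}
\footnotesize
\setlength{\tabcolsep}{5pt}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}p{0.58\textwidth}p{0.36\textwidth}@{}}
\toprule
Implication & Status \\
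\midrule
$\dim R[[X]]<\infty\Rightarrow R$ is SFT & True \cite{Arnold73}. \\
$R$ is SFT $\Rightarrow R[[X]]$ is SFT & False \cite{Coykendall}. \\
$R$ is SFT $\Rightarrow R[X]$ is SFT & False \cite{TTVN}. \\
$\dim R[[X]]<\infty\Rightarrow R[[X]]$ and $R[X]$ are SFT
  & \textbf{True}, Theorem~\ref{thm:dichotomy}. \\
$\dim R[[X]]<\infty\Rightarrow\dim R[[X,Y]]<\infty$
  & \textbf{False}, Theorem~\ref{thm:main}. \\
$\dim R[[X]]<\infty\Rightarrow\dim R[T][[X]]<\infty$
  & \textbf{False}, Theorem~\ref{thm:main}. \\
$R[[X]]$ is SFT $\Rightarrow R[[X,Y]]$ is SFT
  & \textbf{False}, Theorem~\ref{thm:main}. \\
$\dim R<\infty$ and $R[[X]]$ is SFT $\Rightarrow\dim R[[X]]<\infty$
  & \textbf{False}, Theorem~\ref{thm:finite-chains}. \\
\bottomrule
\end{tabular}
\end{table}

\begin{theorem}\label{thm:main}
For every $n\geq1$ there is a one-dimensional local domain $R\supseteq\Q$
such that
\[
  \dim R[[X_1,\ldots,X_n]]\leq3n+2
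  \qquad\text{and}\qquad
  \dim R[[X_1,\ldots,X_{n+1}]]=\infty.
\]
The first of these rings is SFT and the second is not.  The ring
$R[T_1,\ldots,T_n][[X]]$ is also infinite dimensional and not SFT.
\end{theorem}

The answer to the second question is positive.  It follows from a dichotomy
that holds over every coefficient ring.

\begin{theorem}\label{thm:dichotomy}
For a ring $R$ and $S=R[[X]]$, the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $S$ is SFT;
\item $\Spec S$ is a Noetherian space;
\item $S$ satisfies the ascending chain condition on prime ideals;
\item every prime ideal of $S$ is closed in the $X$-adic topology.
\end{enumerate}
If they hold, then $R[X]$ is SFT.  If they fail, then every linearly ordered
set of cardinality at most $2^{\aleph_0}$ embeds in $\Spec S$.  In
particular, if $\dim R[[X]]<\infty$, then $R[[X]]$ and $R[X]$ are SFT.
\end{theorem}

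The ring in Theorem~\ref{thm:main} comes from a geometric picture.  For $n=1$,
the formal surface
\[
  z=(1+x)^{y/x}-1
\]
contains infinitely many algebraic curves, namely those on which $y/x$ is a
positive integer.  We blow up infinitely many of these curves and record the
blowups in a filtration of $\Q(x,y,z)$.  Two formal variables can
parametrize the surface, and each blowup then creates a new component.  One
formal variable cannot reach the surface, and every ideal defined with one
variable is eventually transversal to the curves.

\subsection{Organization}

Section~\ref{sec:dichotomy} proves Theorem~\ref{thm:dichotomy}.
Section~\ref{sec:coefficient} attaches a coefficient ring to a filtration and
reduces finite dimensionality to a division property.
Section~\ref{sec:curves} contains the transversality estimate, and
Section~\ref{sec:example} completes the proof of Theorem~\ref{thm:main}.
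Section~\ref{sec:finite-chains} gives a further example, and
Section~\ref{sec:discussion} compares the results with earlier work.

\section{Power series rings that are not SFT}
\label{sec:dichotomy}

The first lemma sharpens the familiar fact that the SFT property can be
tested on primes.

\begin{lemma}\label{lem:maximal}
A ring $S$ that is not SFT has an ideal $Q$ maximal among its non-SFT ideals.
Such a $Q$ is prime.  If $a\notin Q$, if $J\subseteq Q$ is finitely
generated, and if $e\geq1$, then $(af)^e\notin J$ for some $f\in Q$.
\end{lemma}

\begin{proof}
SFT data for the union of a chain of ideals are SFT data for some member of
the chain, so Zorn's lemma gives $Q$.  For $a\notin Q$ the ideal $Q+aS$ is
SFT.  Hence there are a finitely generated $J_a\subseteq Q$ and $e_a\geq1$
with $f^{e_a}\in J_a+aS$ for all $f\in Q$.  If $a,b\notin Q$ and $ab\in Q$,
then $(J_a+J_b+abS,\,e_a+e_b)$ is SFT data for $Q$.  So $Q$ is prime.

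For $f\in Q$ write $f^{e_a}=j+af'$ with $j\in J_a$.  Then $f'\in Q$, because
$Q$ is prime.  If the last assertion failed, $(af')^e$ would lie in $J$, and
$(J_a+J,\,ee_a)$ would be SFT data for $Q$.
\end{proof}

In the rest of this section $S=R[[X]]$, and
$\overline J=\bigcap_m(J+X^mS)$ is the closure of an ideal $J$.  The next
lemma is known in the theory of derived completions \cite{Stacks}; we include
its short proof.

\begin{lemma}\label{lem:closure}
If $J\subseteq S$ is finitely generated, then $\overline J^{\,2}\subseteq J$.
\end{lemma}

\begin{proof}
Let $f,g\in\overline J$.  By telescoping, $g=\sum_{m\geq0}g_m$ with
$g_m\in J\cap X^mS$.  Then
\[
  fg_m\in(J+X^mS)(J\cap X^mS)\subseteq X^mJ.
\]
If $J=(h_1,\ldots,h_r)$, write $fg_m=X^m\sum_tb_{tm}h_t$.  It follows that
$fg=\sum_t\bigl(\sum_mX^mb_{tm}\bigr)h_t\in J$.
\end{proof}

\begin{lemma}\label{lem:escape}
If $S$ is not SFT, it has an ideal $I$ with the following property.  For
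every finitely generated $J\subseteq I$ and all $e,m\geq1$, some $f\in X^mI$
satisfies $f^e\notin\overline J$.
\end{lemma}

\begin{proof}
Take $Q$ as in Lemma~\ref{lem:maximal}.  If $X\notin Q$, put $I=Q$.  That
lemma gives $f\in X^mQ$ with $f^{2e}\notin J$, and
Lemma~\ref{lem:closure} gives $f^e\notin\overline J$.

If $X\in Q$, then $Q=Q_0S+XS$ with $Q_0=Q\cap R$, and $Q_0$ cannot be SFT.
Put $I=Q_0S$.  A finitely generated $J\subseteq I$ lies in $J_0S$ for some
finitely generated $J_0\subseteq Q_0$, so $\overline J\subseteq J_0[[X]]$.
Take $f=aX^m$, where $a\in Q_0$ and $a^e\notin J_0$.
\end{proof}

We now use lacunary sums, an idea going back to Arnold, to rule out all the
relations that could shorten a chain of primes.

\begin{proposition}\label{prop:independent}
Suppose that $S$ is not SFT.  Then $S$ has a prime ideal that is not closed.
Moreover, there are elements $g_\alpha\in S$, indexed by
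$\alpha\in\{0,1\}^{\N}$, such that
\begin{equation}\label{eq:independent}
  g_{\alpha_1}^{\mu_1}\cdots g_{\alpha_r}^{\mu_r}\notin
  \sum_{i=1}^r g_{\alpha_1}^{\mu_1}\cdots g_{\alpha_{i-1}}^{\mu_{i-1}}
     g_{\alpha_i}^{\mu_i+1}S
\end{equation}
whenever $\alpha_1,\ldots,\alpha_r$ are distinct and $\mu\in\N^r$.
\end{proposition}

\begin{proof}
A \emph{task} is a list $(\sigma_1,\ldots,\sigma_r)$ of distinct binary words
of one common finite length, with $r\geq1$, together with a vector
$\mu\in\N^r$.  Number the tasks by $s=1,2,\ldots$.  For task $s$ choose
positive integers $w_{s1},\ldots,w_{sr}$ with
\begin{equation}\label{eq:weights}
  w_{si}>\sum_{j>i}\mu_jw_{sj}\quad(1\leq i\leq r),
  \qquad\text{and put}\qquad k_s=\sum_i\mu_iw_{si}.
\end{equation}
Let $I$ be as in Lemma~\ref{lem:escape}, and let $m_1=1$.  Given
$J_s=(f_1,\ldots,f_{s-1})$ and $m_s$, choose $f_s\in X^{m_s}I$ with
$f_s^{k_s+1}\notin\overline{J_s}$.  Then choose $m_{s+1}>m_s$ such that
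\begin{equation}\label{eq:task}
  f_s^{k_s}\notin\fb_s:=J_s+X^{m_{s+1}}S.
\end{equation}
Define $g_\alpha=\sum_sg_{\alpha,s}$, where $g_{\alpha,s}=f_s^{w_{si}}$ if
$\alpha$ begins with the word $\sigma_i$ of task $s$, and $g_{\alpha,s}=0$ if
it begins with none of them.  The series converges, and
$g_\alpha\equiv g_{\alpha,s}\pmod{\fb_s}$.

Given distinct $\alpha_1,\ldots,\alpha_r$ and $\mu$, choose a task $s$ formed
by initial segments of the $\alpha_i$ and by $\mu$.  Modulo $\fb_s$, the left
side of \eqref{eq:independent} is $f_s^{k_s}$.  By \eqref{eq:weights}, the
ideal on the right lies in $f_s^{k_s+1}S+\fb_s$.  Failure of
\eqref{eq:independent} would thus give $f_s^{k_s}(1-af_s)\in\fb_s$ for some
$a\in S$.  Since $f_s\in XS$, the factor $1-af_s$ is a unit, contrary to
\eqref{eq:task}.

Finally, fix $\alpha$ and $k\geq1$.  Infinitely many tasks $s$ consist of one
initial segment of $\alpha$ and $\mu=(k)$, and for these
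$g_\alpha^k\notin J_s$.  Hence some prime contains every $f_s$ but not
$g_\alpha$.  This prime is not closed.
\end{proof}

The passage from \eqref{eq:independent} to prime ideals follows the
description of Krull dimension by Coquand and Lombardi \cite{CL}.

\begin{lemma}\label{lem:chains}
Assume \eqref{eq:independent}, and let $<$ be any linear order on a set
$\Lambda\subseteq\{0,1\}^{\N}$.  There is an increasing family of primes
$(P_\beta)_{\beta\in\Lambda}$ such that, for $\alpha,\beta\in\Lambda$, we
have $g_\alpha\in P_\beta$ exactly when $\alpha<\beta$.
\end{lemma}

\begin{proof}
First let $\Lambda=\{\alpha_1<\cdots<\alpha_r\}$, and write
$g_i=g_{\alpha_i}$.  Define multiplicative sets by
\[
  \Sigma_{r+1}=\{1\},\qquad
  \Sigma_i=\{g_i^{\mu}(s+ag_i):\mu\in\N,\ s\in\Sigma_{i+1},\ a\in S\}.
\]
By \eqref{eq:independent}, $0\notin\Sigma_1$, so some prime $P_1$ misses
$\Sigma_1$.  If $P_i$ misses $\Sigma_i$, then $g_i\notin P_i$ and $P_i+g_iS$
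misses $\Sigma_{i+1}$.  Enlarge $P_i+g_iS$ to a prime $P_{i+1}$ missing
$\Sigma_{i+1}$, and continue.

In general, choose such a family $(P_\beta^\Phi)_{\beta\in\Phi}$ for each
finite $\Phi\subseteq\Lambda$.  Take an ultrafilter $\mathcal U$ on the set
of these $\Phi$ that contains $\{\Phi:\beta\in\Phi\}$ for every $\beta$.  The
ideals
\[
  P_\beta=\bigl\{f\in S:
     \{\Phi:\beta\in\Phi,\ f\in P_\beta^\Phi\}\in\mathcal U\bigr\}
\]
are prime and have the required properties.
\end{proof}

\begin{proposition}\label{prop:polynomial}
If $R[[X]]$ is SFT, then so is $R[X]$.
\end{proposition}

\begin{proof}
Otherwise let $Q$ be a maximal non-SFT ideal of $R[X]$, and put $P=Q\cap R$.
The ring $R$ is SFT, being a quotient of $R[[X]]$.  The extension of an SFT
ideal to a larger ring is SFT \cite[Theorem~4.13]{CD}, so $PR[X]$ is SFT.
Therefore $Q/PR[X]$ is not SFT.  Replacing $R$ by $R/P$, we may assume that
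$R$ is a domain with fraction field $K$, that $Q\cap R=0$, and that $Q\neq0$.

Choose $h\in Q$ generating $QK[X]$, and let $a$ be its leading coefficient.
For $0\neq f\in K[X]$ put $f^*=X^{\deg f}f(1/X)$; this operation is
multiplicative.  If $0\neq f\in Q$, then $f=hq$ with $a^rq\in R[X]$ for some
$r\geq1$.  Thus $af^*$ lies in the radical of $h^*R[[X]]$.  That radical is
SFT, and any finitely generated ideal inside it has a power in $h^*R[[X]]$.
Hence one exponent $e$ satisfies
\[
  (af^*)^e\in h^*R[[X]]\qquad(0\neq f\in Q).
\]
Cancelling $h^*$ in $K[[X]]$ shows that $(a^ef^{e-1}q)^*$ has coefficients
in $R$.  So $(af)^e\in hR[X]$ for all $f\in Q$.  Since $a\notin Q$, this
contradicts Lemma~\ref{lem:maximal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
In an SFT ring each radical ideal is the radical of a finitely generated
ideal.  So (a) implies (b), and (b) implies (c).  If a prime $P$ has SFT data
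$(J,e)$ and $f\in\overline P$, then $f^e\in\overline J$, and $f^{2e}\in P$ by
Lemma~\ref{lem:closure}.  Thus (a) implies (d).  If (a) fails, then
Proposition~\ref{prop:independent} shows that (d) fails, and
Lemma~\ref{lem:chains} gives the asserted embeddings, so (c) fails too.  The
statement about $R[X]$ is Proposition~\ref{prop:polynomial}.
\end{proof}

The theorem applies in several variables as well, since
$R[[X_1,\ldots,X_n]]=R[[X_1,\ldots,X_{n-1}]][[X_n]]$.

\section{The coefficient ring of a filtration}
\label{sec:coefficient}

This section adapts the method of \cite{TVN}, where the pieces of the
filtration are finite-dimensional vector spaces.  Let $A$ be a Noetherian
domain containing $\Q$, with fraction field $K$.  A \emph{filtration} will
mean a sequence $(V_j)_{j\geq1}$ of finitely generated $A$-submodules of $K$
such that
\begin{equation}\label{eq:filtration}
  1\in V_j,\qquad V_j^2\subseteq V_{j+1},\qquad\bigcup_jV_j=K.
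\end{equation}
The $V_j$ increase, and $V_iV_j\subseteq V_{i+j}$.  Hence
\begin{equation}\label{eq:R}
  R:=\Q\oplus M\subseteq K[[c]],\qquad
  M:=\Bigl\{\sum_{j\geq1}v_jc^j:v_j\in V_j\Bigr\},
\end{equation}
is a domain, called the \emph{coefficient ring} of the filtration.

For $m\geq0$ put
\[
  \bX=(X_1,\ldots,X_m),\qquad B=A[[\bX]],\qquad
  B_K=(A\setminus\{0\})^{-1}B.
\]
The rings $B$ and $B_K$ are Noetherian.  Since $V_j$ is finitely generated,
$V_j[[\bX]]=V_jB$.  Collecting powers of $c$ therefore gives
\[
  R[[\bX]]=\Bigl\{\sum_{j\geq0}f_jc^j\in B_K[[c]]:
     f_0\in\Q[[\bX]],\ f_j\in V_jB\text{ for }j\geq1\Bigr\}.
\]
We say that the filtration has \emph{bounded division in $m$ variables} if
every ideal $\fa$ of $B_K$ contains elements $g_1,\ldots,g_r$ such that
\begin{equation}\label{eq:division}
  \fa\cap V_j^2B\subseteq\sum_{t=1}^rg_tV_{j+1}B
  \qquad\text{for all sufficiently large }j.
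\end{equation}

\begin{proposition}\label{prop:dimension}
Assume bounded division in $m$ variables.  Then every chain of primes in
$R[[\bX]]$ is finite, and
\[
  \dim R[[\bX]]\leq\dim B_K+m+1.
\]
\end{proposition}

\begin{proof}
For $s\geq1$ put
\[
  H_s=\Bigl\{\sum_{j\geq0}f_jc^j:f_j\in V_{j+s}B\Bigr\},
  \qquad H=\bigcup_sH_s.
\]
Then $H_sH_s\subseteq H_{s+1}$, so $H$ is a ring.  Shifting coefficients
shows that $H\cap c^jB_K[[c]]=c^jH$, and hence $H/cH=B_K$.  Also
$c^sH_s\subseteq R[[\bX]]\subseteq H$, so
\[
  R[[\bX]][1/c]=H[1/c].
\]
If $f\in H_s$, the coefficients of $(1-cf)^{-1}=\sum h_jc^j$ satisfy $h_0=1$
and $h_j=\sum_{i<j}h_if_{j-1-i}$.  By induction
$h_j\in V_{j-1+s}^2B\subseteq V_{j+s}B$ for $j\geq1$.  Thus $c$ lies in the
Jacobson radical of $H$.

We show that $H$ is Noetherian.  By Cohen's theorem it suffices to consider a
prime $P$.  If $c\in P$, then $P$ is finitely generated because $B_K$ is
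Noetherian.  Suppose that $c\notin P$, and let $\fa$ be the image of $P$ in
$B_K$.  Choose $g_t$ as in \eqref{eq:division}, and choose
$p_t=\sum_jp_{t,j}c^j\in P$ with $p_{t,0}=g_t$.

Let $h\in P$.  Take $s$ so large that $h$ and all $p_t$ lie in $H_s$ and that
\eqref{eq:division} holds for $j\geq s$.  Suppose that elements
$q_{t,i}\in V_{i+s+1}B$ have been found for $i<j$ so that
\[
  h-\sum_tp_t\sum_{i<j}q_{t,i}c^i\in c^jH.
\]
This remainder belongs to $P\cap c^jH=c^jP$.  Its coefficient
\[
  h_j-\sum_t\sum_{i<j}q_{t,i}\,p_{t,j-i}
\]
at $c^j$ therefore lies in $\fa$.  It also lies in $V_{j+s}^2B$.  By
\eqref{eq:division} it equals $\sum_tg_tq_{t,j}$ with
$q_{t,j}\in V_{j+s+1}B$, and the induction continues.  We obtain
$h=\sum_tp_tq_t$ with $q_t=\sum_jq_{t,j}c^j\in H_{s+1}$.  Thus
$P=(p_1,\ldots,p_r)$.

Since $H$ is Noetherian and $c$ lies in every maximal ideal,
$\dim H\leq\dim B_K+1$ and $\dim H[1/c]\leq\dim B_K$.  Finally,
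$M[[\bX]]=cH_1$, so
\[
  M[[\bX]]^4\subseteq c^4H_3\subseteq cR[[\bX]].
\]
The primes of $R[[\bX]]$ containing $c$ thus correspond to those of
$R[[\bX]]/M[[\bX]]=\Q[[\bX]]$.  Any chain in $R[[\bX]]$ consists of a chain
in the Noetherian ring $H[1/c]$ followed by a chain in $\Q[[\bX]]$.  Both
assertions follow.
\end{proof}

\begin{corollary}\label{cor:local}
The coefficient ring of any filtration is a one-dimensional local domain.
\end{corollary}

\begin{proof}
For $m=0$ we have $B_K=K$, and \eqref{eq:division} follows from
\eqref{eq:filtration}.  The preceding proof shows that $R[1/c]$ is a field
and that $M$ is the only prime containing $c$.
\end{proof}

\section{Algebraic curves on a transcendental hypersurface}
\label{sec:curves}

Fix $n\geq1$.  In this section and the next,
\[
  y=(y_1,\ldots,y_n),\qquad A=\Q[x,y,z]_{(x,y,z)},\qquad
  \bX=(X_1,\ldots,X_n),\qquad B=A[[\bX]].
\]
Define formal power series
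\[
  \eta=\frac{\log(1+x)}{x},\qquad
  \phi(x,y)=\sum_{a=1}^n\bigl(\exp(\eta y_a)-1\bigr),\qquad
  \epsilon=z-\phi(x,y).
\]
For $i\geq1$ let $\lambda_i=(2^i,2^{i^2},\ldots,2^{i^n})$, with coordinates
$\lambda_{ia}$.  The ratio of two distinct monomials evaluated at $\lambda_i$
tends to $0$ or to $\infty$.  Consequently,
\begin{equation}\label{eq:dense}
  \text{a nonzero polynomial in $n$ variables vanishes at only finitely
  many }\lambda_i.
\end{equation}
The series $\phi(x,\lambda_ix)=\sum_a\bigl((1+x)^{\lambda_{ia}}-1\bigr)$ is a
polynomial.  So we may define
\[
  \fp_i=\bigl(y-\lambda_ix,\ z-\phi(x,\lambda_ix)\bigr)\subseteq A,
  \qquad \ell_i=y_1-2^ix.
\]
The ideal $\fp_i$ is prime, with $A/\fp_i=\Q[x]_{(x)}$, and $\ell_t\in\fp_i$
exactly when $t=i$.  In the completion, $\fp_i$ generates
$(y-\lambda_ix,\epsilon)$.

The goal of this section is the following estimate.

\begin{proposition}\label{prop:tor}
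For every finitely generated $B$-module $N$ there is $e\geq1$ such that
\[
  x^e\Tor_1^A(N,A/\fp_i)=0\qquad\text{for all but finitely many }i.
\]
\end{proposition}

Let $u=(u_1,\ldots,u_n)$ be new variables.  We use the homomorphisms
\[
  \hB=\Q[[x,y,z,\bX]]\longrightarrow C=\Q[[x,y,\bX]]\longrightarrow
  E=\Q[u][[x,\bX]]\longrightarrow E'=\Q(u)[[x,\bX]].
\]
The first sends $z$ to $\phi$ and has kernel $\epsilon\hB$; the second sends
$y$ to $xu$.  The ring $E'$ is the completion of $E$ at the prime $(x,\bX)$.
It is also the completion of $C[y/x]$ at the prime $(x,\bX)$.  Since
$C[y/x][1/x]=C[1/x]$, the map $C\to E'[1/x]$ is flat.

We need two standard results.  First, let a regular local ring of dimension
$d$ contain $\Q$ and have residue field $\Q$.  If it has derivations
$D_1,\ldots,D_d$ and elements $t_1,\ldots,t_d$ with $D_it_j=\delta_{ij}$,
then it is excellent \cite[Theorem~102]{MatCA}.  The partial derivatives show
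that $B$ is excellent.  Second, let $D$ be an excellent local domain.  Then
$\widehat D$ is reduced, and the normalization of $D$ is a finite $D$-module.
For each minimal prime $\fr$ of $\widehat D$, the normalization of
$\widehat D/\fr$ is the completion of the normalization of $D$ at one of its
maximal ideals \cite[7.8.3]{EGA}.

The next lemma is the only place where the number of variables is used.

\begin{lemma}\label{lem:branch}
Let $\fq$ be a prime of $B$, and let $\fr$ be a minimal prime of $\fq\hB$
that contains $\epsilon$.  Then $\fr E'[1/x]=E'[1/x]$.
\end{lemma}

\begin{proof}
Suppose not.  Put $L=\Frac(B/\fq)$ and $L'=\Frac(\hB/\fr)$; going-down gives
$L\subseteq L'$.  We shall show that the derivatives of $\phi$ lie in $L$ and
then restrict them to an algebraic curve.

\smallskip\noindent\emph{Step 1: tangent vectors.}
Let $v$ range over the variables $x,y_a,z,X_a$.  For a field $F\supseteq L$
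put
\[
  \cT_F=\Bigl\{(\xi_v):\xi_v\in F,\
     \sum_v\xi_v\,\partial f/\partial v=0\text{ in $F$ for all }f\in\fq
     \Bigr\}.
\]
The equations have coefficients in $L$, so $\cT_F=\cT_L\otimes_LF$.  Since
$\hB/\fq\hB$ is reduced, $\fq\hB_\fr=\fr\hB_\fr$.  If $F\supseteq L'$ and
$\xi\in\cT_F$, the derivation $\sum_v\xi_v\,\partial/\partial v$ from $\hB$
to $F$ therefore kills $\fr$.  It induces a derivation
$\delta_\xi\colon L'\to F$.  When $\xi\in\cT_L$, this derivation maps $L$
into $L$.

We claim that the projection $\cT_L\to L^{n+1}$ onto the coordinates $x,y$ is
surjective.  By assumption, $\fr E'$ has a minimal prime $\fr'$ not
containing $x$.  By flatness of $C\to E'[1/x]$, it contracts to $\fr$.  Put
$O=E'/\fr'$ and $F=\Frac(O)\supseteq L'$.  The element $x$ is part of a
system of parameters of $O$, so $O$ is finite over a power series ring
$\Q(u)[[x,t_2,\ldots,t_h]]$.  The derivations $\partial/\partial x$ and
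$\partial/\partial u_a$ of that ring extend to $F$.

Each extension $\delta$ maps $O$ into a finitely generated $O$-submodule
$\Omega$ of $F$.  The map
\[
  \hB\longrightarrow\Omega,\qquad
  f\longmapsto\delta(f)-\sum_v\frac{\partial f}{\partial v}\,\delta(v),
\]
is a derivation that vanishes on polynomials.  It sends the $(j+1)$st power
of the maximal ideal of $\hB$ into $\mathfrak m_O^j\Omega$, so it is zero by
Krull's intersection theorem.  Hence $(\delta(v))_v\in\cT_F$.  Since $y=xu$,
the $n+1$ vectors so obtained project to $(1,u)$ and to $(0,x\mathbf e_a)$
for $1\leq a\leq n$, where the $\mathbf e_a$ are the standard basis vectors.
These span $F^{n+1}$, which proves the claim.

\smallskip\noindent\emph{Step 2: two consequences.}
Let $s_1,\ldots,s_d$ be a system of parameters of $\hB/\fr$.  If
$\xi\in\cT_{L'}$ and $\delta_\xi$ kills every $s_j$, then the chain rule
shows that it kills $\Q[[s_1,\ldots,s_d]]$.  It then kills $L'$, so $\xi=0$.
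Therefore
\begin{equation}\label{eq:dimension}
  \dim\hB/\fr=d\geq\dim_{L'}\cT_{L'}\geq n+1.
\end{equation}
Next choose $\xi\in\cT_L$ projecting to $(0,\mathbf e_a)$.  Then $\delta_\xi$
preserves $L$, and on the image of $\Q[[x,y]]$ it acts as
$\partial/\partial y_a$.  In $L'$ we have $\phi=z\in L$.  Differentiating
twice shows that $L$ contains the units $\eta\exp(\eta y_a)$ and
$\eta^2\exp(\eta y_a)$ of $\hB/\fr$.  Hence
\begin{equation}\label{eq:in-L}
  \eta\in L,\qquad\exp(\eta y_a)\in L\quad(1\leq a\leq n).
\end{equation}

\smallskip\noindent\emph{Step 3: restriction to a curve.}
Let $G$ be a localization of the normalization of $B/\fq$ at a maximal ideal
such that $\widehat G$ is the normalization of $\hB/\fr$.  Faithful flatness
gives $L\cap\widehat G=G$.  So the elements in \eqref{eq:in-L} lie in $G$.

By \eqref{eq:dimension}, $\dim G\geq n+1$.  There are only $n$ variables in
$\bX$, so $\dim G/(\bX)G\geq1$.  Choose a prime $P\supseteq(\bX)G$ with
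$\dim G/P=1$.  Because $B/(\bX)B=A$, the ring $G/P$ is the localization of a
finitely generated $\Q$-algebra at a maximal ideal.  It therefore has
transcendence degree one over $\Q$.

Choose a prime $\widehat P$ of $\widehat G$ lying over $P$, and denote images
in $O'=\widehat G/\widehat P$ by bars.  The elements $x,y,\bX$ generate the
maximal ideal of $\hB/\fr$, and $O'$ is finite over $\hB/\fr$ and is not a
field.  Thus $\bar x,\bar y_1,\ldots,\bar y_n$ are not all zero.  Any nonzero
element $t$ of the maximal ideal of the complete local domain $O'$ defines an
embedding $\Q[[t]]\to O'$.

If $\bar x\neq0$, then $G/P$ contains $\bar x$ and
$\log(1+\bar x)=\bar x\bar\eta$.  If $\bar x=0$, then $\bar\eta=1$, and $G/P$
contains $\bar y_a$ and $\exp(\bar y_a)$ for some $a$ with $\bar y_a\neq0$.
Both $\log(1+t)$ and $\exp(t)$ are transcendental over $\Q(t)$.  In either
case $G/P$ has transcendence degree at least two, a contradiction.
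\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tor}]
The assertion is stable under extensions of modules, so we may take
$N=B/\fq$ with $\fq$ prime.  Put
\[
  C_i=\hB/\fp_i\hB=E/(u-\lambda_i)E\cong\Q[[x,\bX]].
\]
Since $A\to B$ is flat and $B\to\hB$ is faithfully flat,
$\Tor_1^A(N,A/\fp_i)$ embeds in $\Tor_1^B(N,C_i)$.  The change-of-rings
spectral sequence for $B\to E$ gives an exact sequence
\begin{equation}\label{eq:change}
  \Tor_1^B(N,E)\otimes_EC_i\longrightarrow\Tor_1^B(N,C_i)
  \longrightarrow\Tor_1^E(N\otimes_BE,C_i).
\end{equation}
We treat the two outer terms separately.

The module $\Tor_1^B(N,C)$ is the annihilator of $\epsilon$ in the reduced
ring $\hB/\fq\hB$.  It is killed by the product of the minimal primes of
$\fq\hB$ that contain $\epsilon$.  By flatness and Lemma~\ref{lem:branch},
\[
  \Tor_1^B(N,E)\otimes_EE'[1/x]=\Tor_1^B(N,C)\otimes_CE'[1/x]=0.
\]
Now $\Tor_1^B(N,E)$ is finitely generated over $E$, and $E'$ is faithfully
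flat over $E_{(x,\bX)}$.  Hence $\Tor_1^B(N,E)$ is killed by $x^eg$ for some
$e\geq1$ and some $g\in E\setminus(x,\bX)E$.  The constant term of $g$ is a
nonzero polynomial in $u$.  By \eqref{eq:dense}, $g$ becomes a unit in $C_i$
for all but finitely many $i$.  For those $i$, the left term of
\eqref{eq:change} is killed by $x^e$.

For the right term, put $N'=N\otimes_BE$ and $\fb=(x,\bX)E$.  The module
$\bigoplus_r\fb^rN'/\fb^{r+1}N'$ is finitely generated over $\Q[u][x,\bX]$.
By generic freeness \cite[Theorem~24.1]{MatCRT}, all its graded pieces become
flat over $\Q[u]$ after one nonzero $h\in\Q[u]$ is inverted.  If
$h(\lambda_i)\neq0$, the first Koszul homology of $u-\lambda_i$ vanishes on
every graded piece.  A Koszul $1$-cycle with entries in $\fb^rN'$ is then the
boundary of a chain with entries in $\fb^rN'$, plus a cycle with entries in
$\fb^{r+1}N'$.  As $N'$ is $\fb$-adically complete, every $1$-cycle is a
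boundary.  The sequence $u-\lambda_i$ is regular on $E$, so the right term of
\eqref{eq:change} vanishes.  By \eqref{eq:dense}, this holds for all but
finitely many $i$.
\end{proof}

Let $J$ be a nonempty finite product of ideals $\fp_i$, with repetitions
allowed.  The support of $A/J$ consists of some of the $\fp_i$ and the
maximal ideal of $A$.  Fix a finite filtration of $A/J$ whose factors are
quotients of $A$ by such primes, and let $\nu(J)\geq1$ be its length.

\begin{corollary}\label{cor:uniform}
The following statements hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item A nonzero element of $A$ belongs to only finitely many $\fp_i$.
\item For every ideal $\fa_0$ of $B$ there is a nonzero $b\in A$ such that
\[
  b^{\nu(J)}(\fa_0\cap JB)\subseteq J\fa_0
\]
for all products $J$ as above.
\end{enumerate}
\end{corollary}

\begin{proof}
If $0\neq b\in\fp_i$, then $\Tor_1^A(B/bB,A/\fp_i)\cong B/\fp_iB$, and no
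power of $x$ kills this module.  So (a) follows from
Proposition~\ref{prop:tor}.

For (b), apply that proposition to $N=B/\fa_0$.  Let $b$ be the product of
$x^e$ and the elements $\ell_i$ for the finitely many exceptional $i$.  Then
$b$ kills $\Tor_1^A(N,A/\fp)$ when $\fp$ is any $\fp_i$ or the maximal ideal.
Hence $b^{\nu(J)}$ kills
$\Tor_1^A(N,A/J)=(\fa_0\cap JB)/J\fa_0$.
\end{proof}

\section{A non-SFT ideal in one more variable}
\label{sec:example}

We now choose the filtration.  It admits the fractions in $\ell_i^{-1}\fp_i$
at stage $i$, but admits no pole along the corresponding exceptional divisor
until after stage $i^2$.  For $j\geq1$ put
\[
  J_j=(\fp_1\cdots\fp_j)^{2^j},\qquad
  \gamma_j=(\ell_1\cdots\ell_j)^{2^j},\qquad
  U_j=\gamma_j^{-1}J_j,\qquad \nu_j=\nu(J_j^2).
\]
Since $\ell_i\in\fp_i$, we have $1\in U_j$, $U_j^2\subseteq U_{j+1}$, and
$\ell_j^{-1}\fp_j\subseteq U_j$.

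The ring $A$ is countable.  Enumerate its nonzero elements as
$b_1,b_2,\ldots$, and set
\[
  \Theta_j=\{t\leq j:b_t\notin\fp_i\text{ whenever }i^2>j\}.
\]
By Corollary~\ref{cor:uniform}(a), each $t$ belongs to $\Theta_j$ for all
large $j$.  Define
\[
  \Delta_1=1,\qquad
  \Delta_{j+1}=\Delta_j^2\prod_{t\in\Theta_j}b_t^{\nu_j},\qquad
  V_j=\Delta_j^{-1}U_j.
\]
The construction gives
\begin{gather}
  \Delta_j^2b^{\nu_j}\mid\Delta_{j+1}
    \quad\text{for each nonzero $b\in A$ and all large $j$},
    \label{eq:absorb}\\
  \Delta_j\notin\fp_i\quad\text{whenever }j\leq i^2.\label{eq:delay}
\end{gather}
In particular, $(V_j)$ satisfies \eqref{eq:filtration}.  Let $R$ be its
coefficient ring.

\begin{theorem}\label{thm:finite}
The filtration has bounded division in $n$ variables, and
\[
  \dim R[[X_1,\ldots,X_n]]\leq3n+2.
\]
\end{theorem}

\begin{proof}
Let $\fa$ be an ideal of $B_K$, and write
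$\fa_0=\fa\cap B=(g_1,\ldots,g_r)$.  Choose $b$ by
Corollary~\ref{cor:uniform}(b).  If $h\in\fa\cap V_j^2B$, then
$\Delta_j^2\gamma_j^2h\in\fa_0\cap J_j^2B$.  Therefore
\[
  h\in(\Delta_j^2b^{\nu_j})^{-1}U_j^2\fa_0.
\]
For large $j$, \eqref{eq:absorb} puts the right side inside
$V_{j+1}\fa_0=\sum_tg_tV_{j+1}B$.  This is \eqref{eq:division}.

The local ring $B$ has dimension $2n+2$, and its maximal ideal contains a
nonzero element of $A$.  So $\dim B_K\leq2n+1$, and
Proposition~\ref{prop:dimension} gives the bound.
\end{proof}

\begin{theorem}\label{thm:not-sft}
Neither $D=R[[X_0,\ldots,X_n]]$ nor $D'=R[T_1,\ldots,T_n][[X]]$ is SFT.
\end{theorem}

\begin{proof}
For each $i$ choose $\psi_{ia}\in\Q[[x,y]]$ with
\[
  \phi(x,y)-\phi(x,\lambda_ix)
    =\sum_{a=1}^n(y_a-\lambda_{ia}x)\,\psi_{ia}(x,y),
\]
and put
\[
  \theta_i=\frac1{\ell_i}\Bigl(z-\phi(x,\lambda_ix)
     -\sum_{a=1}^n(y_a-\lambda_{ia}x)\,\psi_{ia}(X_0,\ldots,X_n)\Bigr).
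\]
The coefficients of $\theta_i$ lie in $\ell_i^{-1}\fp_i\subseteq V_i$, so
$c^i\theta_i\in D$.  Map $D$ to $D'$ by $X_0\mapsto X$ and
$X_a\mapsto XT_a$ for $a\geq1$, and write $\theta_i$ also for the series
obtained by this substitution.

Suppose that $D$ or $D'$ is SFT.  Apply the definition to the ideal generated
by all the $c^i\theta_i$.  In either case we obtain $s,e\geq1$ such that
\begin{equation}\label{eq:assumed}
  (c^i\theta_i)^e\in(c\theta_1,\ldots,c^s\theta_s)D'
  \qquad\text{for all }i.
\end{equation}
Fix $i>\max\{s,e\}$, and put $B'=A[T_1,\ldots,T_n][[X]]$.  For an element of
$D'$, the coefficient of $c^j$ lies in $V_jB'$ if $j\geq1$, and in $B'$ if
$j=0$.  Comparing coefficients of $c^{ie}$ in \eqref{eq:assumed} gives
\begin{equation}\label{eq:coefficient}
  \theta_i^e\in\sum_{t=1}^s\theta_tV_{ie}B'.
\end{equation}

Let $W=\Q[u][[x,z]]$.  Define $\sigma\colon B'\to W$ by fixing $x$ and $z$
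and setting
\[
  y_a\mapsto xu_a,\qquad T_a\mapsto u_a,\qquad X\mapsto x.
\]
It is injective on $A$, so it extends to a map
$(A\setminus\{0\})^{-1}B'\to\Frac(W)$.  Writing $\epsilon=z-\phi(x,xu)$, we
have $W=\Q[u][[x,\epsilon]]$ and
\[
  \sigma(\theta_t)=\frac{\epsilon}{x(u_1-2^t)}\qquad(t\geq1).
\]
The ideal $(u-\lambda_i,\epsilon)$ is a prime of $W$.  It has quotient
$\Q[[x]]$ and contracts to $\fp_i$ in $A$.  Its displayed generators form a
regular system of parameters of the localization at this prime.  Let $w$ be
the order valuation of that regular local ring.  Then
\[
  w(\sigma\theta_i)=0,\qquad w(\sigma\theta_t)=1\quad(t\neq i).
\]
Moreover, $w\circ\sigma$ is nonnegative on $B'$.  It is nonnegative on each
$\ell_t^{-1}\fp_t$: for $t\neq i$ we have $w(\sigma\ell_t)=0$, while
$w(\sigma\ell_i)=1$ and $w\circ\sigma\geq1$ on $\fp_i$.  Since $ie\leq i^2$,
\eqref{eq:delay} gives $w(\sigma\Delta_{ie})=0$.  Hence $w\circ\sigma$ is
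nonnegative on $V_{ie}B'$.  The left side of \eqref{eq:coefficient} thus has
value $0$, and every element of the right side has value at least $1$.  This
is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The ring $R$ is a one-dimensional local domain by Corollary~\ref{cor:local}.
Theorem~\ref{thm:finite} bounds the dimension of $R[[X_1,\ldots,X_n]]$, so
this ring is SFT by Theorem~\ref{thm:dichotomy}.  The two rings in
Theorem~\ref{thm:not-sft} are not SFT, and Theorem~\ref{thm:dichotomy} shows
that both have infinite dimension.
\end{proof}

\section{Infinite dimension without infinite chains}
\label{sec:finite-chains}

One cannot add finite dimensionality to the equivalent conditions of
Theorem~\ref{thm:dichotomy}.  This is clear if $R$ is allowed to be a
Noetherian ring of infinite dimension.  We show that it remains true for
one-dimensional local domains.  The lower bound uses the argument
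of~\cite{TVN}.

\begin{lemma}\label{lem:lower}
Let $R$ be the coefficient ring of a filtration over $A$.  Suppose that some
localization of $A$ is $F[t_1,\ldots,t_d]_{(t_1,\ldots,t_d)}$, where $F$ is a
countable field and the indeterminates $t_a$ belong to $A$.  Then
$\dim R[[X]]\geq d+2$.
\end{lemma}

\begin{proof}
Since $\Q[[X]]$ is uncountable, there are $\psi_1,\ldots,\psi_d\in X\Q[[X]]$
algebraically independent over $F$.  For $0\leq r\leq d$, substituting
$\psi_a$ for $t_a$ when $a\leq r$ defines a map
\[
  \pi_r\colon B=A[[X]]\longrightarrow F[[t_{r+1},\ldots,t_d,X]].
\]
It is injective on $A$, so it extends to a map from $B_K$ to the fraction
field of the target.  Let $Q_r$ be the prime of $R[[X]]$ consisting of the
series $\sum f_jc^j$ with $\pi_r(f_j)=0$ for all $j$.  These primes increase
with $r$, and $c(t_r-\psi_r)\in Q_r\setminus Q_{r-1}$.  As $\pi_d$ is
injective on $\Q[[X]]$, we have $Q_d\subseteq M[[X]]$; also $c\notin Q_d$.
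Thus
\[
  Q_0\subsetneq\cdots\subsetneq Q_d\subsetneq M[[X]]\subsetneq M[[X]]+(X).
  \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:finite-chains}
There is a one-dimensional local domain $R$ with $\dim R[[X]]=\infty$ such
that, for every $m$, the ring $R[[X_1,\ldots,X_m]]$ is SFT and all its chains
of primes are finite.
\end{theorem}

\begin{proof}
In $\Q[t_{da}:1\leq a\leq d]$, where $d$ ranges over the positive integers,
let $\fn_d=(t_{d1},\ldots,t_{dd})$.  Let $A$ be the localization at the
complement of $\bigcup_d\fn_d$.  This countable domain is Noetherian, by
Nagata \cite[Appendix, Example~1]{Nagata}.  Enumerate its nonzero elements as
$b_1,b_2,\ldots$, and put
\[
  \Delta_1=1,\qquad\Delta_{j+1}=\Delta_j^2b_j,\qquad V_j=\Delta_j^{-1}A.
\]
For any $m$ and any ideal $\fa$ of $B_K$, we have
$\fa\cap V_j^2B=\Delta_j^{-2}(\fa\cap B)$.  So generators of $\fa\cap B$
satisfy \eqref{eq:division}.  By Proposition~\ref{prop:dimension}, all chains
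of primes in $R[[X_1,\ldots,X_m]]$ are finite, and
Theorem~\ref{thm:dichotomy} shows that this ring is SFT.
Lemma~\ref{lem:lower} applies to the localization at each $\fn_d$, so
$\dim R[[X]]=\infty$.
\end{proof}

\section{Relation to earlier results}
\label{sec:discussion}

\paragraph*{Arnold's theorem and long chains.}
Since $R$ is a quotient of $R[[X]]$, Theorem~\ref{thm:dichotomy} contains
\eqref{eq:arnold}.  Toan and Kang obtained chains of $2^{\aleph_1}$ primes in
$R[[X]]$ when $R$ is not SFT \cite{ToanKang}.  The same conclusion now holds
under a weaker hypothesis, which also covers Coykendall's example.

\begin{corollary}\label{cor:long}
If $R[[X]]$ is not SFT, it has a chain of $2^{\aleph_1}$ prime ideals.  This
is the case whenever $R[X]$ is not SFT.
\end{corollary}

\begin{proof}
The eventually zero sequences in $\{0,1\}^{\omega_1}$, ordered
lexicographically, form a set $\Lambda$ of cardinality $2^{\aleph_0}$.  The
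other sequences determine $2^{\aleph_1}$ distinct initial segments of
$\Lambda$.  Identify $\Lambda$ with a subset of $\{0,1\}^{\N}$ and apply
Lemma~\ref{lem:chains}.  For a proper initial segment $\Gamma$, the prime
$\bigcap_{\beta\notin\Gamma}P_\beta$ contains $g_\alpha$ exactly when
$\alpha\in\Gamma$.  These primes form the required chain.  The last assertion
follows from Proposition~\ref{prop:polynomial}.
\end{proof}

\paragraph*{The polynomial counterexamples.}
The paper \cite{TTVN} leaves undecided the SFT property and the dimension of
the power series rings over its examples.  Corollary~\ref{cor:long} settles
both: in every characteristic, these power series rings are not SFT and have
infinite dimension.  A ring with finite-dimensional $R[[X]]$ could not have
served as a counterexample there.

\paragraph*{Dimension bounds.}
For $n=1$, Lemma~\ref{lem:lower} with $d=3$ shows that the bound in
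Theorem~\ref{thm:main} is attained.  That ring satisfies
\[
  \dim R=1,\qquad\dim R[[X]]=5,\qquad
  \dim R[[X,Y]]=\dim R[T][[X]]=\infty.
\]
By \cite{TVN}, a finite value of $\dim R[[X]]$ is not bounded in terms of
$\dim R$.  Here the two finite numbers $\dim R$ and $\dim R[[X]]$ do not even
force the next dimension to be finite.

\paragraph*{Sources of the construction.}
Filtering a fraction field along the powers of an extra variable $c$ comes
from \cite{TTVN,TVN}.  The auxiliary ring $H$ and the use of bounded division
to prove it Noetherian follow \cite{TVN}.  Blowing up a sequence of centres
with the density property \eqref{eq:dense} is an idea of Artin, Small, and
Zhang \cite{ASZ}, who used it to obtain Noetherian algebras that do not stay
Noetherian under base change.  The new ingredient is the choice of centres
for which Proposition~\ref{prop:tor} holds over $n$ formal variables,
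although all of them lie on a hypersurface parametrized by $n+1$ variables.

\paragraph*{Scope.}
Theorem~\ref{thm:dichotomy} holds for all rings.  The proof of
Theorem~\ref{thm:main} uses derivations in characteristic zero, and we do not
prove its analogue in prime characteristic.  We also do not determine which
sequences $(\dim R[[X_1,\ldots,X_n]])_{n\geq0}$ occur.
Theorem~\ref{thm:main} shows that such a sequence can begin with $1$ and
first become infinite at any prescribed $n\geq2$.

\begingroup
\footnotesize
\raggedright
\begin{thebibliography}{99}

\bibitem{Arnold73}
J.~T. Arnold, \emph{Krull dimension in power series rings},
Trans. Amer. Math. Soc. \textbf{177} (1973), 299--304.

\bibitem{Arnold82}
J.~T. Arnold, \emph{Power series rings with finite Krull dimension},
Indiana Univ. Math. J. \textbf{31} (1982), 897--911.

\bibitem{ASZ}
M.~Artin, L.~W. Small, and J.~J. Zhang,
\emph{Generic flatness for strongly Noetherian algebras},
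J. Algebra \textbf{221} (1999), 579--610.

\bibitem{CCD}
J.~T. Condo, J.~Coykendall, and D.~E. Dobbs,
\emph{Formal power series rings over zero-dimensional SFT-rings},
Comm. Algebra \textbf{24} (1996), 2687--2698.

\bibitem{CL}
T.~Coquand and H.~Lombardi,
\emph{A short proof for the Krull dimension of a polynomial ring},
Amer. Math. Monthly \textbf{112} (2005), 826--829.

\bibitem{Coykendall}
J.~Coykendall, \emph{The SFT property does not imply finite dimension for
power series rings}, J. Algebra \textbf{256} (2002), 85--96.

\bibitem{CD}
J.~Coykendall and T.~Dutta, \emph{Rings of very strong finite type},
arXiv:2301.01663.

\bibitem{EGA}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, seconde
partie}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{24} (1965).

\bibitem{KLLPT}
B.~G. Kang, K.~A. Loper, T.~G. Lucas, M.~H. Park, and P.~T. Toan,
\emph{The Krull dimension of power series rings over non-SFT rings},
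J. Pure Appl. Algebra \textbf{217} (2013), 254--258.

\bibitem{KangPark}
B.~G. Kang and M.~H. Park, \emph{Krull dimension of mixed extensions},
J. Pure Appl. Algebra \textbf{213} (2009), 1911--1915.

\bibitem{MatCA}
H.~Matsumura, \emph{Commutative Algebra}, 2nd ed., Benjamin/Cummings, 1980.

\bibitem{MatCRT}
H.~Matsumura, \emph{Commutative Ring Theory}, Cambridge University Press,
1986.

\bibitem{Nagata}
M.~Nagata, \emph{Local Rings}, Interscience, 1962.

\bibitem{Seidenberg}
A.~Seidenberg, \emph{A note on the dimension theory of rings},
Pacific J. Math. \textbf{3} (1953), 505--512.

\bibitem{Stacks}
The Stacks Project Authors, \emph{The Stacks Project}, chapter More on
Algebra, sections on derived completion.

\bibitem{ToanKang}
P.~T. Toan and B.~G. Kang, \emph{Krull dimension of power series rings},
J. Algebra \textbf{562} (2020), 306--322.

\bibitem{TTVN}
V.-H. Tran, P.~T. Toan, T.~N. Vo, and T.~M. Nguyen,
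\emph{Polynomial extensions do not preserve the strong finite type property},
arXiv:2608.26044 (2026).

\bibitem{TVN}
V.-H. Tran, T.~N. Vo, and T.~M. Nguyen,
\emph{Dimensions of a ring and its formal power series ring},
arXiv:2609.17854 (2026).

\end{thebibliography}
\endgroup

\end{document}
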